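# The spectrum of second-order interactions under log-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy with which two-way interactions can be estimated is governed by the covariance of the products $X_jX_k$. This covariance can be nearly singular even when $X\in R^p$ is isotropic and log-concave, and its small eigenvalues have been understood only under independence or symmetry. In this paper, we determine how many of them can be small, and how small, for an arbitrary isotropic log-concave vector. After the main effects are projected out, the eigenvalues satisfy $\sum_j(\lambda_j-2)^2/\lambda_j\le Cp$, where $2$ is the Gaussian value. In particular, the $j$th smallest is at least $c\min(1,j/p)$, which is optimal for every $j$. This settles, in degree two and for all log-concave distributions, a question of Glazer and Mikulincer on the abundance of nearly constant polynomials. As consequences, least squares estimates interactions at the Gaussian rate under every such design, and truncating a Gaussian to a known convex set leaves the leading term of the asymptotic risk for its precision matrix unchanged, however small the survival probability.

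**Keywords:** anti-concentration; interaction models; log-concave distribution; moment map; tensor powers; truncated Gaussian

## 1. Introduction

Regression models with interactions use the products of the covariates as additional regressors. Let $(X_i,Y_i)$, $i=1,\ldots,n$, be i.i.d. observations with $X_i\in R^p$, and consider

$$Y_i=b_0+b^TX_i+X_i^TAX_i+\varepsilon_i,\tag{1.1}$$

where $A$ is a symmetric matrix. Standard analyses assume that the eigenvalues, or the restricted eigenvalues (Bickel, Ritov and Tsybakov [2]), of the regressors are bounded away from zero. For (1.1), this asks that no quadratic form of $X$ with unit Frobenius norm be nearly constant. The Fisher information for the precision matrix of a truncated Gaussian raises the same issue.

A natural class of dependent covariates is that of isotropic log-concave vectors. For this class, the upper end of the spectrum of $\operatorname{cov}(X\otimes X)$ is well understood. Chen and Klartag [7] proved $\operatorname{var}(|X|^2)\le 8p$, and Letwin [17] and Bizeul [3] obtained the extension $\operatorname{var}(X^TAX)\le8\|A\|_F^2$. Bizeul, Klartag and Lehec [4], building on a criterion of Song and Zhang, proved the dimension-free Poincaré inequality conjectured by Kannan, Lovász and Simonovits; see also Balasubramanian and Kasiviswanathan [1].

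The lower end is different. Glazer and Mikulincer [12] posed the problem of understanding the spectrum of $\operatorname{cov}(X^{\otimes d})$, and proved a dimension-free lower bound when the coordinates are independent. They also showed that the bound fails for the uniform distribution on the isotropic Euclidean ball, where $|X|^2/\sqrt p$ has variance $4/(p+4)$. They asked whether such nearly constant polynomials are abundant or exceptional, and answered the question for the Euclidean ball. In [13], they treated $L^p$ balls and, in degrees two and three, distributions invariant under signed permutations, and they gave counterexamples to dimension-free bounds without symmetry. To our knowledge, the possible sizes of the small eigenvalues of a general log-concave distribution were not known, even for $d=2$. A Poincaré inequality cannot decide this question, since the uniform distribution on the sphere of radius $\sqrt p$ satisfies one and makes $|X|^2$ constant.

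This paper makes two contributions.

First, we solve the problem for $d=2$ with no assumption of independence or symmetry. Theorem 2.1 bounds the sum of the reciprocals of all the small eigenvalues by $Cp$. A distribution can therefore have one eigenvalue of order $1/p$, or $j$ eigenvalues of order $j/p$, but nothing worse. Each of these extremes occurs.

Second, we show that the small eigenvalues do little statistical harm. Least squares in (1.1) has the Gaussian rate under every isotropic log-concave design. For Gaussians truncated to a known convex set, we obtain bounds that do not involve the survival probability. The guarantee of Daskalakis *et al.* [9] allows arbitrary sets but takes that probability to be a constant, whereas it is $2^{-p}$ already for a standard Gaussian on an orthant.

Our proof uses the moment map of Cordero-Erausquin and Klartag [8] and Klartag [14], viewed as a Stein kernel as in Fathi [11], together with the localization of Eldan [10]. The differentiated Monge–Ampère equation was used in [3, 7, 17] to bound variances from above. We use it to bound them from below. The new ingredients are a converse to Letwin's matrix inequality (Lemma B.2) and a matrix-valued test polynomial that handles all the small eigenvalues at once. We do not treat interactions of order three or higher.

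Section 2 states the spectral results and shows that they are sharp. Section 3 gives the statistical consequences. The main proofs are in Appendix A, the lemmas they need are in Appendix B, and the results quoted from the literature are in Appendix C.

## 2. A theory for the covariance of interactions

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. The symmetric $p\times p$ matrices form a space of dimension $p_1=p(p+1)/2$. The letters $c,C$ denote positive universal constants, and $\kappa\ge1$ is the universal Poincaré constant of Proposition C.1. We make one assumption on the covariates.

**(A1)** The vector $X\in R^p$ has a log-concave density, $E(X)=0$ and $\operatorname{cov}(X)=I$.

For symmetric $A$, let

$$f_A(x)=x^TAx-\operatorname{tr}A-x^TE[(X^TAX)X].$$

Thus $f_A(X)$ is the residual of $X^TAX$ after regression on the intercept and the main effects. Define the operator $\mathcal V$ on symmetric matrices by

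$$\langle A,\mathcal VB\rangle=E[f_A(X)f_B(X)].$$

It is positive definite because $X$ has a density. Let $\lambda_1\le\cdots\le\lambda_{p_1}$ be its eigenvalues and $A_1,\ldots,A_{p_1}$ corresponding orthonormal eigenvectors. For Gaussian $X$, every $\lambda_j$ equals $2$.

Since $\operatorname{cov}(X\otimes X)\succeq\mathcal V$, lower bounds on the $\lambda_j$ also hold for the matrix studied in [12]. That paper normalizes by the monomial coefficients, which changes norms by a factor of at most $\sqrt2$.

We begin with the bulk of the spectrum. The next statement is a consequence of bounds on the third and fourth cumulants, of the kind proved for all orders in [4].

**Proposition 2.1.** *Under (A1), $\sum_j(\lambda_j-2)^2A_j^2\preceq100\kappa^2I$. In particular, $\sum_j(\lambda_j-2)^2\le100\kappa^2p$.*

Hence all but $O(p)$ eigenvalues lie in $[1,3]$. The proposition does not prevent the remaining ones from being arbitrarily close to zero. Our main result controls them.

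**Theorem 2.1.** *Under (A1),*

$$\sum_{j=1}^{p_1}\frac{(\lambda_j-2)^2}{\lambda_j}\le Cp.$$

**Corollary 2.1.** *Under (A1), the following hold.*

*(i) $\lambda_j\ge c\min(1,j/p)$ for every $1\le j\le p_1$.*

*(ii) For $0<\epsilon\le1$, at most $C\epsilon p$ of the $\lambda_j$ are at most $\epsilon$.*

*(iii) $|\operatorname{tr}\mathcal V^{-1}-p(p+1)/4|\le Cp$.*

The quantity $p(p+1)/4$ in (iii) is the Gaussian value of $\operatorname{tr}\mathcal V^{-1}$. The following examples show that the orders cannot be improved.

**Example 1.** Fix $1\le j\le p$ and let $m=\lfloor p/j\rfloor$. Let $X$ consist of $j$ independent blocks, each uniform on the ball of radius $\sqrt{m+2}$ in $R^m$, and $p-jm$ further independent standard Gaussian coordinates. Then (A1) holds.

For one block $U$, we have $E|U|^2=m$ and $E|U|^4=m(m+2)^2/(m+4)$, so that $\operatorname{var}(|U|^2/\sqrt m)=4/(m+4)$. The $j$ blocks give $j$ independent quadratic forms with orthonormal matrices. Therefore

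$$\lambda_j\le\frac4{m+4}\le\frac{4j}p,$$

and the sum in Theorem 2.1 is at least $p/4$. The same bound holds for the $j$th eigenvalue of $\operatorname{cov}(X\otimes X)$. Together with the Gaussian case for $j>p$, this shows that the smallest possible value of $\lambda_j$ has order exactly $\min(1,j/p)$.

**Example 2.** Let $X$ have independent coordinates, uniform on $[-\sqrt3,\sqrt3]$. The diagonal matrices give $p$ eigenvalues equal to $4/5$, and the other eigenvalues equal $2$. Thus $\operatorname{tr}\mathcal V^{-1}=p(p+1)/4+3p/4$, and the remainder in (iii) has the right order even under independence.

The idea behind Theorem 2.1 is as follows. Convexity makes a certain linear functional $\mathcal R$ nonnegative on positive semidefinite matrix polynomials. On $F=\sum_{\lambda_j\le1}\lambda_j^{-1}f_{A_j}A_j$, this functional is at least a constant multiple of $Z=\sum_{\lambda_j\le1}\lambda_j^{-1}$, up to a lower-order term. Because the $f_{A_j}$ are small, $-F$ can be completed to a square at a cost of order $p^{1/4}(p+Z)^{3/4}$ plus a small multiple of $Z$. Nonnegativity then forces $Z\le Cp$.

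## 3. The estimation risk

We first return to (1.1). Let $\mathcal S\subseteq\{(j,k):j\le k\}$ be a known set of $s\ge1$ second-order terms, and let $J$ be the set of variables that occur in them.

**(A2)** The model contains the intercept, the main effects in $J$ and the terms in $\mathcal S$. Given the design, the errors are uncorrelated with mean zero and variance $\sigma^2$.

The full quadratic model corresponds to $s=p_1$.

**Corollary 3.1.** *Suppose that (A1) and (A2) hold and that $n\ge Cs$. With probability at least $1-e^{-cn}$ over the design, the least squares estimator satisfies*

$$E\big(\|\hat A-A\|_F^2\mid X_1,\ldots,X_n\big)\le C\sigma^2s/n.$$

This is the rate for a Gaussian design. An argument based on the smallest eigenvalue cannot give it. For the full model on the Euclidean ball, such an argument gives $\sigma^2p^3/n$ in place of $\sigma^2p^2/n$.

Next, we consider truncated Gaussian observations.

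**(A3)** The set $K\subseteq R^p$ is known, convex and has nonempty interior. The observations are i.i.d. with density proportional to $1_K(x)\exp(b^Tx-x^T\Theta x/2)$, where $b$ and $\Theta\succ0$ are unknown.

Let $\Sigma$ be the covariance matrix of the observations, and put $\|H\|_\Sigma=\|\Sigma^{1/2}H\Sigma^{1/2}\|_F$. When $K=R^p$, the loss $\|\hat\Theta-\Theta\|_\Sigma$ is the usual relative Frobenius error.

**Corollary 3.2.** *Suppose that (A3) holds.*

*(i) For the maximum likelihood estimator, $\sqrt n(\hat\Theta-\Theta)$ converges in law, as $n\to\infty$, to a centered Gaussian matrix $H$ with*

$$\big|E\|H\|_\Sigma^2-p(p+1)\big|\le Cp.$$

*(ii) There is an estimator $\tilde\Theta$ such that, for $0<\delta<1$ and $n\ge Cp^2/\delta$, with probability at least $1-\delta$,*

$$\|\tilde\Theta-\Theta\|_\Sigma\le C\Big(\frac p{\sqrt{n\delta}}+\frac{p^{5/2}}{n\delta}\Big).$$

The value $p(p+1)$ in (i) is the asymptotic risk without truncation, and none of the constants depends on $K$, $b$ or $\Theta$. Note that the loss is scaled by the covariance of the truncated law. We do not claim that the second term in (ii) is optimal, and we do not study running time.

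## Appendix A: Proofs of the main results

### A.1. Proof of Proposition 2.1

Let $T_3$ and $T_4$ be the third and fourth cumulant tensors of $X$. From the definition of $\mathcal V$,

$$(\mathcal VA-2A)_{ab}=\sum_{c,d}U_{abcd}A_{cd},\qquad U_{abcd}=(T_4)_{abcd}-\sum_e(T_3)_{abe}(T_3)_{ecd}.$$

For a unit vector $\theta$, write $U(\theta)$ for the contraction of $U$ with $\theta$ in the first index, and similarly for $T_3$ and $T_4$. Since the $A_j$ form an orthonormal basis,

$$\sum_j(\lambda_j-2)^2|A_j\theta|^2=\|U(\theta)\|_F^2 .$$

Proposition C.1 gives $\operatorname{var}(X^TAX)\le4\kappa\|A\|_F^2$. As $\langle T_3(\theta),A\rangle=\operatorname{cov}(\theta^TX,X^TAX)$, we get $\|T_3(\theta)\|_F\le2\sqrt\kappa$ for every unit $\theta$. Applying this bound twice, the second term of $U(\theta)$ has norm at most $4\kappa$.

For a symmetric tensor $H$ of order three, let $h(x)=H(x,x,x)-3\sum_{a,b}H_{aab}x_b$. Then $\langle T_4(\theta),H\rangle=\operatorname{cov}(\theta^TX,h(X))$. The partial derivatives of $h$ are the centered quadratic forms $3(x^TH_bx-\operatorname{tr}H_b)$, where $H_b$ is the $b$th slice of $H$. Two applications of Proposition C.1 give $\operatorname{var}h(X)\le36\kappa^2\|H\|_F^2$. Hence $\|T_4(\theta)\|_F\le6\kappa$ and $\|U(\theta)\|_F\le10\kappa$. Taking the trace gives the second assertion. ∎

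### A.2. Proof of Theorem 2.1

Let $k$ be the number of eigenvalues with $\lambda_i\le1$. In this proof, $i$ and $j$ range over $1,\ldots,k$. Put

$$S=\sum_i\lambda_i^{-1}A_i^2,\qquad Z=\operatorname{tr}S=\sum_i\lambda_i^{-1}.$$

We have $(\lambda-2)^2/\lambda\le4/\lambda$ for $\lambda\le1$, and $(\lambda-2)^2/\lambda\le(\lambda-2)^2$ otherwise. By Proposition 2.1, it therefore suffices to prove $Z\le Cp$. We may assume $k\ge1$. The same proposition gives

$$\sum_iA_i^2\preceq100\kappa^2I,\qquad k\le100\kappa^2p.\tag{A.1}$$

We may also assume that $X$ is regular in the sense of Appendix C. To see this, add a small independent Gaussian vector, condition on a large ball and standardize. The moments of order at most four converge under this approximation, and hence so does the sum in the theorem.

*Step 1. We localize $X$.* Let $\zeta_t=tX+\sqrt t\,G$, with $G$ an independent standard Gaussian vector, and let $\Sigma_t=\operatorname{cov}(X\mid\zeta_t)$. Put $t_0=1/(160\kappa^2)$. By Lemma B.3, there is $t\in[t_0/2,t_0]$ for which $D=\Sigma_t-I$ satisfies

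$$\sum_i\lambda_i^{-1}E\|DA_i\|_F^2=\operatorname{tr}(S\,ED^2)\le10\kappa^2t_0Z=Z/16.$$

Fix this $t$. Since $\operatorname{tr}(\Sigma_tA_i\Sigma_tA_i)\ge1-2\|DA_i\|_F-\|DA_i\|_F^2$, the Cauchy–Schwarz inequality gives

$$\sum_i\lambda_i^{-1}E\operatorname{tr}(\Sigma_tA_i\Sigma_tA_i)\ge\tfrac7{16}Z.\tag{A.2}$$

Write $E'$ for expectation given $\zeta_t$. Conditionally on $\zeta_t$, the vector $\xi=X-E'X$ is centered and regular. The Hessian of its potential is at least $tI\succeq\beta^{-1}I$, where $\beta=320\kappa^2$. Let $\tau$ and $\mathcal R$ be the kernel and the functional of Lemma B.1 for this conditional law.

Define $g_i=f_{A_i}(X)-E'f_{A_i}(X)$ and $\sigma_i^2=E'g_i^2$. Given $\zeta_t$, each $g_i$ is a centered quadratic polynomial in $\xi$ with Hessian $2A_i$. By the law of total covariance,

$$(Eg_ig_j)_{i,j}\preceq\operatorname{diag}(\lambda_1,\ldots,\lambda_k).\tag{A.3}$$

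*Step 2. We construct the test polynomial.* Let $L\ge1$ be a constant to be chosen. Take $W$, $N_i$, $P$ and $\gamma$ from Lemma B.4, which applies by (A.1). Put

$$N=\sum_i\lambda_i^{-1}g_iN_i,\qquad F=\sum_i\lambda_i^{-1}g_iA_i=WN+NW.$$

The matrix $(I-N)W(I-N)=W-F+NWN$ is positive semidefinite. Lemma B.1(b) gives, conditionally on $\zeta_t$,

$$\mathcal R(F)\le\mathcal R(W)+\mathcal R(NWN).\tag{A.4}$$

Here $\mathcal R(W)=\operatorname{tr}(W\Sigma_t)$. Moreover,

$$\mathcal R(F)=\sum_i\lambda_i^{-1}E'\big[2\operatorname{tr}(\tau A_i\tau A_i)+g_i(2\langle A_i,\tau\rangle-\xi^TA_i\xi)\big].$$

By Lemmas B.1(c) and B.2,

$$\mathcal R(F)\ge\tfrac23\sum_i\lambda_i^{-1}\operatorname{tr}(\Sigma_tA_i\Sigma_tA_i)-5\beta\sum_i\lambda_i^{-1}\sigma_i.\tag{A.5}$$

*Step 3. We bound $\mathcal R(NWN)$.* Put $v_i=\tau\nabla g_i$. Then

$$\tau\nabla^2(g_ig_j)\tau=2g_i\tau A_j\tau+2g_j\tau A_i\tau+v_iv_j^T+v_jv_i^T.$$

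It follows that

$$\mathcal R(NWN)=E'\Big[\langle NWN,2\tau-\xi\xi^T\rangle+4\sum_j\lambda_j^{-1}\langle NWN_j,\tau A_j\tau\rangle+Q_1+Q_2\Big],$$

where

$$Q_1=\Big|\sum_j\lambda_j^{-1}W^{1/2}N_jv_j\Big|^2,\qquad Q_2=\sum_{i,j}\frac{(W^{1/2}N_iv_j)^T(W^{1/2}N_jv_i)}{\lambda_i\lambda_j}.$$

Write $\lambda_j^{-1}=\lambda_j^{-1/4}\lambda_j^{-3/4}$. The first inequality in (B.6) gives $Q_1\le\gamma\sum_j\lambda_j^{-3/2}|v_j|^2$. The Cauchy–Schwarz inequality and the second inequality in (B.6) give

$$Q_2\le\sum_{i,j}\lambda_i^{-1/2}\lambda_j^{-3/2}|W^{1/2}N_iv_j|^2\le\gamma\sum_j\lambda_j^{-3/2}|v_j|^2.$$

Since $NWN\succeq0$ and $0\preceq\tau\preceq\beta I$, Lemma B.1(c) now yields

$$\mathcal R(NWN)\le2\beta E'\operatorname{tr}(NWN)+4\beta^2\sum_j\lambda_j^{-1}E'\|NWN_j\|_F+2\gamma\beta\sum_j\lambda_j^{-3/2}(\sigma_j^2+2\beta\sigma_j).\tag{A.6}$$

*Step 4. We average over $\zeta_t$.* Insert (A.5) and (A.6) in (A.4). The resulting inequality no longer involves $\tau$, and we take its expectation.

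By (A.3), we have $EN^2\preceq\sum_i\lambda_i^{-1}N_i^2=P$ and $E\sigma_j^2\le\lambda_j$. Therefore (B.5) gives $E\operatorname{tr}(NWN)\le Z/(4L)$ and

$$\sum_j\lambda_j^{-1}E\|NWN_j\|_F\le Z^{1/2}\{E\operatorname{tr}(NWPWN)\}^{1/2}\le Z^{1/2}\{\operatorname{tr}(WPWP)\}^{1/2}\le36Z/L.$$

As $\lambda_j\le1$ and $\beta\ge1$, the last term of (A.6) has expectation at most $6\gamma\beta^2Z=2160\kappa\beta^2Z/L$. The right-hand side of (A.6) thus has expectation at most $2400\kappa\beta^2Z/L$. Choosing $L=19200\kappa\beta^2$ makes this $Z/8$.

Next, (A.1) gives $\sum_i\lambda_i^{-1}E\sigma_i\le\sqrt{kZ}\le10\kappa\sqrt{pZ}$. Since $E\Sigma_t\preceq I$, concavity gives

$$E\operatorname{tr}(W\Sigma_t)\le\operatorname{tr}W\le Lp^{1/4}(p+Z)^{3/4}.$$

Combining these bounds with (A.2), and using $\frac23\cdot\frac7{16}\ge\frac14$, we obtain

$$Z/8\le Lp^{1/4}(p+Z)^{3/4}+50\kappa\beta\sqrt{pZ}.$$

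The numbers $L$, $\kappa$ and $\beta$ are universal, so $Z/p$ is bounded by a universal constant. ∎

### A.3. Proof of Corollary 2.1

If $\lambda_j\le1$, then $j/\lambda_j\le\sum_{i\le j}\lambda_i^{-1}\le Cp$ by Theorem 2.1. This proves (i) and (ii).

For (iii), sum the identity $1/\lambda=1-\lambda/4+(\lambda-2)^2/(4\lambda)$ over the spectrum. This gives $\operatorname{tr}\mathcal V^{-1}=p_1-\operatorname{tr}\mathcal V/4+O(p)$. Also,

$$\operatorname{tr}\mathcal V=p^2-p+\operatorname{var}(|X|^2)-\|T_3\|_F^2.$$

By the bounds in Section A.1, both $\operatorname{var}(|X|^2)$ and $\|T_3\|_F^2$ are at most $4\kappa p$. ∎

### A.4. Proof of Corollary 3.1

*Step 1.* We use the small-ball argument of Koltchinskii and Mendelson [15]. The polynomials in the model form a space of dimension $1+|J|+s\le4s$. By Proposition C.4, each such $g$ satisfies $\Pr\{g(X)^2\ge c_0Eg(X)^2\}\ge1/2$ for a universal $c_0>0$.

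The sets $\{x:g(x)^2\ge u\}$ form a class of VC dimension $O(s)$. For $n\ge Cs$, with probability at least $1-e^{-cn}$, their empirical and true probabilities differ uniformly by at most $1/4$. On this event, the empirical and population Gram matrices of the regressors satisfy $\hat G_n\succeq(c_0/4)G_0$.

*Step 2.* The conditional covariance of the least squares estimator is $\sigma^2\hat G_n^{-1}/n$. Use Frobenius-orthonormal coordinates for $A$. The $A$-block of $G_0^{-1}$ is the inverse of the compression, to the $s$-dimensional space of matrices supported on $\mathcal S$, of the operator $\mathcal V$ associated with $X_J$.

The vector $X_J$ satisfies (A1) in dimension $|J|\le2s$. By eigenvalue interlacing and Theorem 2.1 for $X_J$, the trace of this block is at most $\sum_{j\le s}\lambda_j^{-1}\le s+C|J|\le Cs$. ∎

### A.5. Proof of Corollary 3.2

*Step 1.* The model is an exponential family with parameter $\vartheta=(b,\Theta)$ in the open convex set $\mathcal C=\{\Theta\succ0\}$. Let $\Lambda$ be its log-partition function, $\mathcal I=\nabla^2\Lambda(\vartheta)$ and $\|h\|_{\mathcal I}^2=h^T\mathcal Ih$. For $h=(h_0,H)$,

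$$\|h\|_{\mathcal I}^2=\operatorname{var}(h_0^TX-X^THX/2).$$

The minimum over $h_0$ is $\langle\tilde H,\mathcal V\tilde H\rangle/4$. Here $\tilde H=\Sigma^{1/2}H\Sigma^{1/2}$, and $\mathcal V$ belongs to $\Sigma^{-1/2}(X-EX)$, which satisfies (A1). The block of $\mathcal I^{-1}$ for $\tilde H$ is therefore $4\mathcal V^{-1}$. Asymptotic normality of the maximum likelihood estimator and Corollary 2.1(iii) prove (i). Corollary 2.1(i) also gives

$$\|H\|_\Sigma\le C\sqrt p\,\|h\|_{\mathcal I}.\tag{A.7}$$

*Step 2.* Every law in the family is log-concave. By Proposition C.4,

$$|\nabla^3\Lambda[h,h,h]|\le C(\nabla^2\Lambda[h,h])^{3/2}\quad\text{throughout }\mathcal C.$$

Thus $\Lambda$ is self-concordant. Let $\vartheta'\in\mathcal C$ and $r=\|\vartheta'-\vartheta\|_{\mathcal I}$. By Theorem 2.1.1 of Nesterov and Nemirovskii [18],

$$(1-Cr)\mathcal I\preceq\nabla^2\Lambda(\vartheta')\preceq(1+Cr)\mathcal I\qquad\text{if }r\le c.\tag{A.8}$$

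By (A.8) and convexity, $\Lambda(\vartheta')-\Lambda(\vartheta)-\nabla\Lambda(\vartheta)^T(\vartheta'-\vartheta)\ge c\min(r^2,r)$ for every $r$.

Let $\bar u$ be the sample mean of the sufficient statistic, $w=\mathcal I^{-1}(\bar u-\nabla\Lambda(\vartheta))$ and $\Delta=\|w\|_{\mathcal I}$. Then $E\Delta^2=(p+p_1)/n$, so $\Delta^2\le4p^2/(n\delta)$ with probability at least $1-\delta/2$. We work on this event.

Choose $\vartheta_0\in\mathcal C$ whose average log-likelihood is within $1/n$ of the supremum, and now let $r=\|\vartheta_0-\vartheta\|_{\mathcal I}$. We have $c\min(r^2,r)\le\Delta r+1/n$. Since $n\ge Cp^2/\delta$, this implies $r\le Cp/\sqrt{n\delta}$. Define the one-step estimator

$$\tilde\vartheta=\vartheta_0+\nabla^2\Lambda(\vartheta_0)^{-1}(\bar u-\nabla\Lambda(\vartheta_0)).$$

Applying (A.8) along the segment from $\vartheta$ to $\vartheta_0$ gives

$$\|\tilde\vartheta-\vartheta-w\|_{\mathcal I}\le Cr(r+\Delta)\le Cp^2/(n\delta).$$

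By (A.7), this remainder contributes at most $Cp^{5/2}/(n\delta)$ to the loss. The $\Theta$-component of $w$ has expected squared $\Sigma$-norm $4\operatorname{tr}\mathcal V^{-1}/n\le Cp^2/n$. Markov's inequality, with failure probability $\delta/2$, completes the proof. ∎

## Appendix B: Some auxiliary results

### B.1. On the moment map

In this subsection, $\xi$ is centered and regular, with covariance $\Sigma$ and potential $V$. We use the notation of Proposition C.2. The symbol $\partial_a$ differentiates in the variable $z$ of the moment map. On polynomials, $\nabla$ and $\nabla^2$ differentiate in $x=\nabla\varphi(z)$. We identify $\xi$ with $x$ and regard $\tau$ as a function of $\xi$.

**Lemma B.1.** *Suppose that $\nabla^2V\succeq\beta^{-1}I$.*

*(a) $0\preceq\tau\preceq\beta I$ and $E\tau=\Sigma$.*

*(b) For a symmetric matrix $M(x)$ with polynomial entries, let*

$$\mathcal R(M)=E\Big[\langle M,2\tau-\xi\xi^T\rangle+\sum_{a,b}(\tau\nabla^2M_{ab}\,\tau)_{ab}\Big].$$

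*If $M(x)\succeq0$ for all $x$, then $\mathcal R(M)\ge0$.*

*(c) Let $g$ be a quadratic polynomial with Hessian $2A$, where $\|A\|_F=1$, $Eg=0$ and $Eg^2=\sigma^2$. Then*

$$E|\tau\nabla g|^2\le\beta(\sigma^2+2\beta\sigma),\qquad\big|E[g(2\langle A,\tau\rangle-\xi^TA\xi)]\big|\le5\beta\sigma.$$

Part (a) appears in Fathi [11]. We include its short proof.

*Proof. Step 1. We justify integration by parts.* The sublevel sets of $\varphi$ are compact. Let $\eta_r=\min\{1,(2-\varphi/r)_+\}$, which increases to $1$ as $r\to\infty$. Since $\mathcal L\varphi=p-x^T\nabla V(x)$ is bounded and $\varphi$ is bounded below,

$$E\Gamma(\eta_r)\le r^{-2}E[\Gamma(\varphi)1_{\{\varphi<2r\}}]=r^{-2}E[(2r-\varphi)_+\mathcal L\varphi]\to0.$$

For a unit vector $\theta$, let $h=\theta^T\tau\theta$ and $\bar h=\sup h<\infty$. We have $\mathcal Lh\ge-h$. Testing this against $\eta_r^2h$ gives

$$E[\eta_r^2\Gamma(h)]\le\bar h^2+2\bar h\{E\Gamma(\eta_r)\,E[\eta_r^2\Gamma(h)]\}^{1/2}.$$

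Hence $E\Gamma(h)<\infty$, and by polarization $E\Gamma(\tau_{ab})<\infty$ for all $a,b$. As $\tau$ is bounded, the third derivatives of $\varphi$ are square integrable.

Now test $\mathcal L\tau=R-\tau$ against $\eta_ru$, where $u$ is bounded and locally Lipschitz with $E\Gamma(u)<\infty$. The case $u=1$ shows that the positive semidefinite matrix $R$ is integrable. Letting $r\to\infty$ in the general case gives

$$E[uR_{ab}]=E[u\tau_{ab}]-E\Gamma(u,\tau_{ab}).\tag{B.1}$$

Ordinary integration by parts against $e^{-\varphi}$ also gives, for smooth bounded $u$ with integrable gradient,

$$E\,\partial_au=E[x_au].\tag{B.2}$$

*Step 2. We prove (a) and (b).* Taking $u=x_b$ in (B.2) gives $E\tau=\Sigma$. With $h$ as above, $\theta^TR\theta\ge|\tau\theta|^2/\beta\ge h^2/\beta$. Taking $u=(h-\beta)_+$ in (B.1), we get

$$E[(h-\beta)_+(h^2/\beta-h)]\le-E[\Gamma(h)1_{\{h>\beta\}}]\le0.$$

Thus $h\le\beta$, which proves (a).

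For a polynomial $g$ in $x$, the chain rule gives $\partial_a\partial_bg=(\tau\nabla^2g\,\tau)_{ab}+\Gamma(g,\tau_{ab})$. Two applications of (B.2) give $E\,\partial_a\partial_bg=E[g(x_ax_b-\tau_{ab})]$. Substituting in (B.1),

$$E[gR]=E[g(2\tau-xx^T)]+E[\tau\nabla^2g\,\tau].$$

Therefore $\mathcal R(M)=E\langle M,R\rangle$, and (b) follows from $R\succeq0$.

*Step 3. We prove (c).* Let $g$ be any quadratic polynomial with Hessian $2A$, and write $g_a=(\nabla g)_a$. Put

$$u=\sum_a(\partial_a-x_a)g_a=2\langle A,\tau\rangle-x^T\nabla g,\qquad e=E[\nabla g^T\tau\nabla g].$$

By (B.2), $E[gu]=-e$. Moreover, $\partial_bu=\sum_a(\partial_a-x_a)\partial_bg_a-\sum_a\tau_{ab}g_a$. Two more applications of (B.2) give

$$Eu^2=-\sum_bE[g_b\,\partial_bu]=e+\sum_{a,b}E[\partial_ag_b\,\partial_bg_a]=e+4E\operatorname{tr}(\tau A\tau A)\le e+4\beta^2.\tag{B.3}$$

For $g$ as in (c), it follows that $e^2\le\sigma^2(e+4\beta^2)$, and so $e\le\sigma^2+2\beta\sigma$. The first bound follows from $\tau^2\preceq\beta\tau$.

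For the second bound, apply (B.3) to the polynomial $x^TAx$. Its value of $e$ is at most $4\beta^2$, so its $u=2\langle A,\tau\rangle-2x^TAx$ satisfies $Eu^2\le8\beta^2$. The Brascamp–Lieb inequality gives $\operatorname{var}(x^TAx)\le4\beta^2$. Thus $2\langle A,\tau\rangle-x^TAx$ has standard deviation at most $(2\sqrt2+2)\beta\le5\beta$. ∎

Letwin [17] proved that $E\operatorname{tr}(\tau A\tau A)\le2\operatorname{tr}(\Sigma A\Sigma A)$. The next lemma is a converse. For semidefinite $A$ it follows from Jensen's inequality, so its content is the indefinite case. The additional input is the full symmetry of the third derivatives, used in the same way as in Korn's inequality.

**Lemma B.2.** *In the setting of Lemma B.1, every symmetric $A$ satisfies*

$$E\operatorname{tr}(\tau A\tau A)\ge\tfrac13\operatorname{tr}(\Sigma A\Sigma A).$$

*Proof.* For symmetric $U,U'$, define the symmetric bilinear forms

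$$q(U,U')=E\operatorname{tr}(U\tau U'\tau),\qquad q_0(U,U')=\operatorname{tr}(U\Sigma U'\Sigma),$$

$$e(U,U')=E\sum_{c,d}\tau^{cd}\operatorname{tr}(U\,\partial_c\tau\,U'\,\partial_d\tau).$$

If $U,U'\succeq0$, the Brascamp–Lieb inequality for the entries of $U^{1/2}\tau U'^{1/2}$ gives

$$0\le q(U,U')-q_0(U,U')\le e(U,U').\tag{B.4}$$

*Step 1.* Let $U$ be any symmetric matrix. Apply (B.1) to the entries of $U\tau U\succeq0$ and use $R\succeq Q$. This gives

$$q(U,U)-e(U,U)\ge E\operatorname{tr}(U\tau UQ).$$

At a given point, let $u_a$ and $e_a$ be the eigenvalues and orthonormal eigenvectors of $\tau^{1/2}U\tau^{1/2}$. Let $C_{abc}$ be the third derivative of $\varphi$ in the directions $\tau^{-1/2}e_a$, $\tau^{-1/2}e_b$, $\tau^{-1/2}e_c$. The integrand of $e(U,U)$ and the quantity $\operatorname{tr}(U\tau UQ)$ are, respectively,

$$\alpha_1=\sum_{a,b,c}C_{abc}^2u_au_b,\qquad\alpha_2=\sum_{a,b,c}C_{abc}^2u_a^2.$$

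Because $C_{abc}$ is symmetric,

$$2\alpha_2-2\alpha_1=\sum C_{abc}^2(u_a-u_b)^2\ge0,\qquad3\alpha_2+6\alpha_1=\sum C_{abc}^2(u_a+u_b+u_c)^2\ge0.$$

Consequently, $-q(U,U)\le e(U,U)\le q(U,U)/2$. The upper bound is the one used in [7, 17].

*Step 2.* Write $A=A_+-A_-$, where $\Sigma^{1/2}A_\pm\Sigma^{1/2}$ are the positive and negative parts of $\Sigma^{1/2}A\Sigma^{1/2}$. Let $B=A_++A_-$ and $a=q_0(A,A)$. Then $q_0(A_+,A_-)=0$ and $q_0(B,B)=a$.

By (B.4) and Step 1, $2e(B,B)\le q(B,B)\le a+e(B,B)$. Hence $e(B,B)\le a$, and

$$4e(A_+,A_-)=e(B,B)-e(A,A)\le a+q(A,A).$$

Using (B.4) again,

$$q(A,A)=q(A_+,A_+)+q(A_-,A_-)-2q(A_+,A_-)\ge a-2e(A_+,A_-)\ge\frac{a-q(A,A)}2.$$

Thus $q(A,A)\ge a/3$. ∎

### B.2. The conditional covariance at small times

**Lemma B.3.** *Let $X$ be regular and satisfy (A1), and let $\Sigma_t$ be as in Proposition C.3. For $0<t\le1$,*

$$\int_0^tE(\Sigma_s-I)^2\,ds\preceq5\kappa^2t^2I.$$

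*Proof.* Fix a unit vector $\theta$ and let $h(\zeta_t)=E(\theta^TX\mid\zeta_t)$. Then $Eh^2=\theta^T(I-E\Sigma_t)\theta$. Put $H(x)=Eh(tx+\sqrt t\,G)$. Gaussian integration by parts gives

$$\nabla H(x)=\sqrt t\,E[Gh(tx+\sqrt t\,G)],\qquad\nabla^2H(x)=tE[(GG^T-I)h(tx+\sqrt t\,G)].$$

By Bessel's inequality for Hermite polynomials,

$$\frac{E|\nabla H(X)|^2}t+\frac{E\|\nabla^2H(X)\|_F^2}{2t^2}\le Eh^2.$$

Let $m=E\nabla H(X)$. Applying Proposition C.1 twice to $H(x)-m^Tx$, and then the Cauchy–Schwarz inequality, we obtain

$$Eh^2=\operatorname{cov}(\theta^TX,H(X))\le|m|+\kappa\{E\|\nabla^2H(X)\|_F^2\}^{1/2}\le(t+2\kappa^2t^2)^{1/2}(Eh^2)^{1/2}.$$

Therefore $I-E\Sigma_t\preceq(t+2\kappa^2t^2)I$. By Proposition C.3, the integral in the lemma equals

$$(I-E\Sigma_t)-tI+2\int_0^t(I-E\Sigma_s)\,ds\preceq\big(2\kappa^2t^2+t^2+\tfrac43\kappa^2t^3\big)I.$$

This is at most $5\kappa^2t^2I$. ∎

### B.3. A matrix factorization

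**Lemma B.4.** *Let $A_1,\ldots,A_k$ be symmetric with $\|A_i\|_F=1$ and $\sum_iA_i^2\preceq100\kappa^2I$. Let $\lambda_i>0$ and $L\ge1$, and put*

$$S=\sum_i\lambda_i^{-1}A_i^2,\qquad Z=\operatorname{tr}S,\qquad W=L(I+S)^{3/4}.$$

*Let $N_i$ be the symmetric solution of $WN_i+N_iW=A_i$. Put $P=\sum_i\lambda_i^{-1}N_i^2$ and $\gamma=360\kappa/L$. Then*

$$\operatorname{tr}(WP)\le\frac Z{4L},\qquad\operatorname{tr}(WPWP)\le\Big(\frac{36}L\Big)^2Z,\tag{B.5}$$

$$\sum_i\lambda_i^{-1/2}W^{1/2}N_i^2W^{1/2}\preceq\gamma I,\qquad\sum_i\lambda_i^{-1/2}N_iWN_i\preceq\gamma I.\tag{B.6}$$

*Proof.* In an eigenbasis of $W$, with eigenvalues $w_a\ge L$, the entries of $W^{1/2}N_i$ are $(A_i)_{ab}\sqrt{w_a}/(w_a+w_b)$. Since $w_a/(w_a+w_b)^2\le1/(4L)$, the first bound in (B.5) follows.

Let $S'=\sum_i\lambda_i^{-1/2}A_i^2$. The Cauchy–Schwarz inequality gives $u^TS'v\le10\kappa|u|(v^TSv)^{1/2}$, so $S'^2\preceq100\kappa^2S$. By operator monotonicity of the square root,

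$$S'\preceq10\kappa S^{1/2}\preceq10\kappa(W/L)^{2/3}.$$

Write $[B_i]$ for the $p\times pk$ matrix with blocks $B_1,\ldots,B_k$, and $\|\cdot\|_4$ for the Schatten $4$-norm. For matrices $U,U'$ and weights $c_i$,

$$[c_iUA_iU'][c_iUA_iU']^T\preceq\|U'\|^2\,U\Big(\sum_ic_i^2A_i^2\Big)U^T.$$

Since also $\|US^{1/2}\|_4\le\|US^{1/4}\|Z^{1/4}$, we obtain

$$\big\|[\lambda_i^{-1/4}UA_iU']\big\|\le\sqrt{10\kappa}\,L^{-1/3}\|UW^{1/3}\|\,\|U'\|,$$

$$\big\|[\lambda_i^{-1/2}UA_iU']\big\|_4\le Z^{1/4}L^{-1/3}\|UW^{1/3}\|\,\|U'\|.$$

Now $N_i=\int_0^\infty e^{-sW}A_ie^{-sW}ds$, and $\|W^\alpha e^{-sW}\|\le s^{-\alpha}e^{-sL/2}$ for $0\le\alpha\le1$. Take $(U,U')$ to be either $(W^{1/2}e^{-sW},e^{-sW})$ or $(e^{-sW},e^{-sW}W^{1/2})$. In both cases,

$$L^{-1/3}\int_0^\infty\|UW^{1/3}\|\,\|U'\|\,ds\le L^{-1/3}\int_0^\infty s^{-5/6}e^{-sL}ds\le6L^{-1/2}.$$

By the triangle inequality, $[\lambda_i^{-1/4}W^{1/2}N_i]$ and $[\lambda_i^{-1/4}N_iW^{1/2}]$ have operator norm at most $\sqrt\gamma$. This is (B.6). In the same way,

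$$\operatorname{tr}(WPWP)=\big\|[\lambda_i^{-1/2}W^{1/2}N_i]\big\|_4^4\le6^4Z/L^2.\qquad∎$$

## Appendix C: Some properties of log-concave distributions

We collect the quoted results. A distribution is called *regular* if its density is $e^{-V}1_\Omega$, where $\Omega$ is bounded, open and convex, and the potential $V$ is smooth and convex near $\bar\Omega$.

**Proposition C.1** (Bizeul, Klartag and Lehec [4], Theorem 1.1). *There is a universal $\kappa\ge1$ such that, under (A1),*

$$\operatorname{var}h(X)\le\kappa E|\nabla h(X)|^2$$

*for every locally Lipschitz, square integrable $h$.*

**Proposition C.2** ([8, 14]; see also [17], Lemmas 2.2 and 2.4). *For a centered regular distribution, there is a smooth convex $\varphi$ on $R^p$ such that $e^{-\varphi(z)}$ is a probability density and $z\mapsto x=\nabla\varphi(z)$ is a diffeomorphism onto $\Omega$ that carries this density to the given distribution. The Hessian $\tau=(\partial_a\partial_b\varphi)$ is positive definite and bounded.*

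*Write $(\tau^{ab})=\tau^{-1}$ and*

$$\Gamma(u,v)=\sum_{a,b}\tau^{ab}\partial_au\,\partial_bv,\qquad\mathcal Lv=\sum_{a,b}\tau^{ab}\partial_a\partial_bv-\sum_a(\nabla V)_a(x)\,\partial_av.$$

*With expectation taken under $e^{-\varphi}$, we have $E[u\mathcal Lv]=-E\Gamma(u,v)$ for smooth $v$ and compactly supported Lipschitz $u$. Moreover,*

$$R:=\mathcal L\tau+\tau=\tau\nabla^2V(x)\tau+Q,\qquad Q_{ab}=\operatorname{tr}(\tau^{-1}\partial_a\tau\,\tau^{-1}\partial_b\tau),$$

*and both summands are positive semidefinite.*

We abbreviate $\Gamma(u)=\Gamma(u,u)$. The inequality of Brascamp and Lieb [5] for $e^{-\varphi}$ states that $\operatorname{var}u\le E\Gamma(u)$.

**Proposition C.3** ([10, 16]). *Let $X$ be regular and satisfy (A1), let $G$ be an independent standard Gaussian vector, and put $\zeta_t=tX+\sqrt t\,G$. Given $\zeta_t$, the vector $X$ has potential $V(x)-\zeta_t^Tx+t|x|^2/2$, up to an additive constant. The covariance $\Sigma_t=\operatorname{cov}(X\mid\zeta_t)$ satisfies*

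$$I-E\Sigma_t=\int_0^tE\Sigma_s^2\,ds.$$

**Proposition C.4** (Carbery and Wright [6]). *If $X$ is log-concave and $g$ is a nonzero polynomial of degree at most two, then for all $u>0$,*

$$\Pr\{|g(X)|\le u(Eg(X)^2)^{1/2}\}\le Cu^{1/2},\qquad E|g(X)|^3\le C(Eg(X)^2)^{3/2}.$$
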